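# Finiteness of Frobenius-compatible submodules over excellent regular rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katzman and Zhang studied the finitely many special primes of one Frobenius map over a power series ring. We prove that for an arbitrary family of Frobenius maps, over any excellent regular ring, there are only finitely many compatible submodules up to nilpotence. We give sharp bounds for the number of special primes, and we show that finiteness fails over general regular rings. A main step is to prove that Frobenius roots exist over every excellent regular ring. Consequences include finite length of $F$-finite $F$-modules over these rings, and the existence of test modules in the generality expected by Blickle.

## 1. Introduction

All rings have prime characteristic $p$, and regular rings are Noetherian. Let $R$ be regular. The Frobenius functor $F^eM=F^e_*R\otimes_RM$ is exact by Kunz's theorem. For $N\subseteq M$ we regard $F^eN=N^{[p^e]}$ as a submodule of $F^eM$.

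A **Frobenius system** is a finitely generated $R$-module $M$ with an arbitrary family of linear maps
$$u_\lambda:M\to F^{e_\lambda}M,\qquad e_\lambda\ge1 .$$
A word $w$ of length $n$ in the indices $\lambda$ gives a composite $u_w:M\to F^{e_w}M$, with $e_w\geq n$.

* A submodule $N$ is **compatible** if $u_\lambda N\subseteq F^{e_\lambda}N$ for all $\lambda$. Then $N$ and $M/N$ are systems. Quotients of systems are always taken by compatible submodules.
* A system is **nilpotent** if $u_w=0$ for all words of some fixed length.
* A system is **$F$-pure** if it has no nonzero nilpotent quotient. We write $\underline M$ for the largest $F$-pure compatible submodule of $M$.
* A prime is **special** if it is the annihilator of a quotient of $\underline M$.

**The Artinian case.** Let $R=k[[x_1,\dots,x_n]]$, and let $E$ be the injective hull of $k$. Matlis duality identifies systems $M$ with Artinian modules $H$ carrying $p^{e_\lambda}$-linear maps $\Theta_\lambda$ [KZ, §2]. Compatible submodules correspond to stable submodules. The module $\underline M$ is dual to $H/H_{\rm nil}$, where $H_{\rm nil}$ is the largest nilpotent submodule. Thus the special primes are the prime annihilators of stable submodules of $H/H_{\rm nil}$.

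The main theorem of [KZ] (Theorems 5.1 and 5.5) concerns a single map $\Theta$ on $E^\alpha$. It finds, and asserts the finiteness of, the prime annihilators $P$ of stable submodules on which $\Theta$ is not nilpotent. For $\alpha>1$, non-nilpotence must be imposed on the dual *localized at $P$*. Otherwise every prime qualifies: take the matrix $\operatorname{diag}(0,(x_1\cdots x_n)^{p-1})$ and the submodule $\operatorname{ann}_EP\oplus\operatorname{soc}E$. With this reading, all the primes of [KZ] are special in our sense.

### Best previous results

1. **One map.** Local finiteness of special primes goes back to Sharp [Sh1] and Enescu–Hochster [EH]. Finiteness of compatible submodules up to nilpotence is known for regular rings of finite type over a regular local ring (Lyubeznik [Ly, Theorem 3.2] and Hochster [Ho]). It is also known for $F$-finite rings (Blickle–Böckle [BB], building on Gabber [Ga]). Blickle and Böckle remark that it would be desirable to assume only excellence. Yesil [Ye] extended the algorithm of [KZ] to polynomial rings.

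2. **Families of maps.** Blickle [Bl] proved that test modules exist over an $F$-finite ring in three cases: the module is an ideal, the Cartier algebra is principally generated, or the ring is of finite type over a field. He showed that their existence for all submodules is equivalent to finiteness of all chains of $F$-pure submodules. He expected them to exist over every $F$-finite ring.

3. **Bounds.** For $F$-pure systems with one generator, Schwede and Tucker [ST] bounded the number of $d$-dimensional special primes by $\binom nd$. Huneke and Watanabe [HW] proved the same bound for the multiplicity of an $F$-pure local ring.

4. **Frobenius roots.** Datta, Epstein, Schwede and Tucker [DEST] proved their existence for Tate algebras and for regular rings essentially of finite type over a local G-ring. The case of ideals in any excellent regular ring was announced in [Ep]. The later paper [DEST] treats that case as unproved, and establishes $\bigcap J_i^{[p]}=(\bigcap J_i)^{[p]}$ for radical ideals.

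### New results

**Theorem 1.** *Let $M$ be a Frobenius system over an excellent regular ring. Then $M$ has only finitely many $F$-pure submodules, and $N/\underline N$ is nilpotent for every compatible $N$. Moreover, $M$ has only finitely many special primes.*

There is no hypothesis of $F$-finiteness, locality or finite dimension, and none on the family of maps. For families, the result is to my knowledge new even over power series rings.

**Theorem 2.** *(a) Let $M$ be a system over an excellent regular local ring $R$ of dimension $n$, and suppose that $\underline M$ has $s$ generators. Then*
$$\sum_{P\text{ special},\ \dim R/P=d}e(R/P)\ \le\ s\binom nd .$$
*For an injective Frobenius map on $E^\alpha$ one may take $s=\alpha$.*

*(b) Let $R=k[x_1,\dots,x_n]$ with $k$ algebraically closed, let $M=R^\alpha$, and let $\delta\in\mathbb N$. If the entries of each $u_\lambda$ have degree at most $\delta(p^{e_\lambda}-1)$, then*
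$$\sum_{P\text{ special},\ \operatorname{ht}P=h}\deg P\ \le\ \alpha\binom\delta h .$$
*In particular there are at most $\alpha2^\delta$ special primes, independently of $n$ and $p$.*

*The bounds are attained for $0<d<n$ and for $1\le h\le n$, respectively.*

**Theorem 3.** *Let $R$ be excellent and regular, let $M$ be finitely generated, and let $X\subseteq F^eM$ be a subset. There is a smallest submodule $I_e(X)\subseteq M$ with $X\subseteq F^eI_e(X)$. Equivalently, $R$ is Frobenius intersection flat: $F^e$ commutes with arbitrary intersections of submodules of finitely generated modules.*

**Corollary 4.** *(a) Over an excellent regular ring, every $F$-finite $F$-module has finitely many $F$-submodules, and hence finite length.*

*(b) Over any $F$-finite Noetherian ring, a coherent module $M$ over any Cartier algebra $\mathcal C$ has finitely many submodules $N$ with $\mathcal C_+N=N$. The test module $\tau(M,\mathcal C)$ of [Bl] exists.*

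*(c) Every reduced quotient of an excellent regular ring has a big test element.*

**Theorem 5.** *For every $p$ there are a two-dimensional regular ring $R$ and $t\in R$ such that $(R,t^{p-1})$ is $F$-pure and has infinitely many special primes. The $F$-finite $F$-module $R_t$ has infinite length.*

So excellence cannot be dropped from Theorem 1 or Corollary 4(a).

## 2. Frobenius roots: proof of Theorem 3

In §§2–4, $R$ is excellent and regular. Put $B=F_*R$.

Let $G$ be flat and $x\in M\otimes G$. Call $N\subseteq M$ a *carrier* of $x$ if $x\in N\otimes G$. By flatness, finite intersections of carriers are carriers.

The carriers of $x$ over a localization of $R$ are exactly the localizations of carriers. Indeed, if $N$ is the contraction of $N'\subseteq W^{-1}M$, then $M/N\to W^{-1}M/N'$ is injective and remains so after tensoring with $G$.

The local case of Theorem 3 is due to [DEST]. We include a proof.

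**Lemma 2.1.** *If $(R,\mathfrak m)$ is local, every $x\in M\otimes B$ has a smallest carrier.*

*Proof.* First let $R$ be complete, and let $N$ be the intersection of all carriers. They form a downward directed family, so by Chevalley's lemma each $N+\mathfrak m^jM$ contains a carrier. The image of $x$ in $F(M/N)$ therefore lies in $(\mathfrak m^j)^{[p]}F(M/N)$ for all $j$. It vanishes by Krull's intersection theorem.

In general, use Lazard's theorem to write $B$ as a directed colimit of finite free modules $G_i$. Lift $x$ to compatible elements $x_i\in M\otimes G_i$, and let $N_i\subseteq M$ be generated by the coordinates of $x_i$. The $N_i$ decrease, and a submodule carries $x$ exactly when it contains some $N_i$. Likewise, a submodule of $\widehat M$ carries $x\in\widehat M\otimes_{\widehat R}(\widehat R\otimes_RB)$ exactly when it contains some $\widehat N_i$.

The map $R\to\widehat R$ is regular. By the Radu–André theorem, its relative Frobenius $\widehat R\otimes_RB\to F_*\widehat R$ is faithfully flat, hence universally injective over $\widehat R$. So passing to $F_*\widehat R$ does not change the carriers. By the complete case the $\widehat N_i$ stabilize, and therefore so do the $N_i$. ∎

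The globalization rests on the next lemma. The link between intersection flatness and openness of purity loci is developed in [DET], and the case $r=1$ is in [DEST].

**Lemma 2.2.** *Let $Q$ be prime, and let $b_1,\dots,b_r\in B$ be linearly independent in $B\otimes k(Q)$. There is $f\notin Q$ such that they are linearly independent in $B\otimes k(P)$ for every $P\in V(Q)\cap D(f)$.*

*Proof.* Put $S=R/Q$ and $K=k(Q)$. Say that a flat $S$-module has property (I) if every finite list of elements that is independent in the generic fibre is independent in all fibres over some nonempty open set. We prove (I) for $B/QB$. We may invert elements outside $Q$, so assume that $S$ is regular and that $Q$ is generated by a regular sequence.

*The module $F_*S=S^{1/p}$ has (I).* Let $a_1,\dots,a_r\in S^{1/p}$ be generically independent. Put $T=S[a_1,\dots,a_r]$, a domain finite over $S$. By excellence, after inverting a nonzero element of $S$ we may assume that $T$ is regular. We may also assume that the $a_j$ are part of an $S$-basis of $T$. Now
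$$T\subseteq S^{1/p}\subseteq T^{1/p},$$
and the composite is faithfully flat by Kunz's theorem. Hence $T\otimes_Sk(P)\to S^{1/p}\otimes_Sk(P)$ is injective for every $P$. This proves (I).

*Property (I) is closed under extensions.* Let $0\to G'\to G\to G''\to0$ be exact, with $G'$ and $G''$ flat and satisfying (I). Take a generically independent list in $G$. After an invertible linear change over some $S_f$, an initial part of the list lies in $G'_f$ and the rest is independent in $G''\otimes K$. Apply (I) to both parts. The sequence is exact on every fibre because $G''$ is flat, so $G$ has (I).

Finally, $R/Q^{[p]}$ has a finite filtration with factors $S$, given by monomials in the regular sequence. Thus $B/QB=F_*(R/Q^{[p]})$ has a finite filtration with factors $F_*S$. It therefore has (I). ∎

*Proof of Theorem 3.* Let $x\in M\otimes B$, and fix a prime $Q$. By Lemma 2.1 there is a carrier $N$ such that $N_Q$ is the smallest carrier over $R_Q$. After inverting an element outside $Q$, choose generators $n_1,\dots,n_r$ of $N$ that minimally generate $N_Q$. Write $x=\sum n_j\otimes b_j$.

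For a prime $P$ of this localization, the kernel of a linear map $\ell:N_P\to k(P)$ carries $x$ exactly when
$$\sum_j\ell(n_j)\,b_j=0\quad\text{in }B\otimes k(P).$$
For $P=Q$ the values $\ell(n_j)$ can be chosen arbitrarily. Minimality of $N_Q$ therefore shows that the $b_j$ are independent in $B\otimes k(Q)$.

By Lemma 2.2 they are independent at all $P$ in some set $V(Q)\cap D(f)$ containing $Q$. At such $P$, no maximal proper submodule of $N_P$ carries $x$. So $N_P$ is the smallest carrier over $R_P$.

By Noetherian induction, finitely many of these sets $V(Q)\cap D(f)$ cover $\operatorname{Spec}R$. The intersection of the corresponding modules $N$ is a carrier that is smallest at every prime. It is $I_1(x)$.

Now put $I_1(X)=\sum_{x\in X}I_1(x)$ and $I_e=I_{e-1}\circ I_1$. ∎

## 3. The operator $C$

By definition, $I_e(X)\subseteq N$ if and only if $X\subseteq F^eN$.

**Lemma 3.1.**

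*(a) $I_e$ preserves sums and commutes with localization.*

*(b) For a linear map $\pi:M\to M'$ we have $I_e((F^e\pi)X)=\pi(I_eX)$. In particular, $I_e(a^{p^e}X)=aI_e(X)$ for $a\in R$.*

*(c) Let $R'=R[t_1,\dots,t_s]$ and $x_0,\dots,x_s\in FM$. Over $R'$,*
$$I_1\Big(x_0+\sum_{i\ge1}t_ix_i\Big)=\Big(\sum_{i\ge0}I_1(x_i)\Big)\otimes_RR'.$$

*Proof.* Part (a) follows from the definition and the description of localized carriers in §2. Part (b) follows from $(F^e\pi)^{-1}(F^eN')=F^e(\pi^{-1}N')$.

For (c), every $R'$-module $L$ has a natural decomposition $F_{R'}L=\bigoplus_\beta t^\beta F_RL$, with $\beta\in\{0,\dots,p-1\}^s$. So for $L\subseteq M\otimes R'$, the element $x_0+\sum t_ix_i$ lies in $F_{R'}L$ exactly when every $x_i$ lies in $F_RL\cap F_RM=F_R(L\cap M)$. This says that every $I_1(x_i)$ is contained in $L$. ∎

For any submodule $N$ of a system $M$, put
$$CN=\sum_\lambda I_{e_\lambda}(u_\lambda N).$$
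By Lemma 3.1, $C$ preserves sums and commutes with localization and with passage to compatible submodules and quotients. Also, for every ideal $J$,
$$C^nN=\sum_{|w|=n}I_{e_w}(u_wN),\qquad J\,I_{e_w}(u_wN)=I_{e_w}\big(u_w(J^{[p^{e_w}]}N)\big).\tag{1}$$
Thus $N$ is compatible exactly when $CN\subseteq N$. A compatible $N$ is nilpotent exactly when some $C^nN=0$, and is $F$-pure exactly when $CN=N$.

From (1) we get $aCN\subseteq C(a^pN)$. If $N$ is $F$-pure and $a^pN=0$, it follows that $aN=0$. Hence
$$\text{every quotient of an $F$-pure system has radical annihilator.}\tag{2}$$

The proof of the next lemma is Gabber's, as adapted in [Bl].

**Lemma 3.2.** *For compatible $N$, the chain $C^nN$ stabilizes at $\underline N$. Hence $N/\underline N$ is nilpotent, and $N\mapsto\underline N$ commutes with localization and finite sums.*

*Proof.* The closed sets $\operatorname{Supp}(C^nN/C^{n+1}N)$ decrease, so they stabilize at a set $Y$. Suppose $Y\ne\emptyset$. Truncate the chain and localize at a generic point of $Y$. Now $(R,\mathfrak m)$ is local, and every $C^nN/C^{n+1}N$ is nonzero of finite length.

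Choose $j$ with $\mathfrak m^jN\subseteq CN$. For $a\in\mathfrak m^j$,
$$a^2N\subseteq aCN\subseteq C(a^pN)\subseteq C(a^2N).$$
Iterating gives $a^2N\subseteq C^nN$ for all $n$. These squares generate an $\mathfrak m$-primary ideal, so the chain stabilizes, a contradiction.

The stable value is $F$-pure and contains every $F$-pure submodule of $N$. ∎

## 4. Proof of Theorem 1

For an $F$-pure system $M$ and a minimal prime $Q$ of its support, consider two conditions.

**(i)** $M_Q$ has finitely many $F$-pure submodules.

**(ii)** There is $c\notin Q$ such that every compatible $N$ with $N_Q=M_Q$ satisfies $N_c=M_c$.

By (2), the conclusion of (ii) implies $cM\subseteq N$. The following induction is modelled on [BB].

**Lemma 4.1.** *Consider a class of systems closed under compatible submodules and quotients. If (i) and (ii) hold for all its $F$-pure members and all $Q$, then every member has finitely many $F$-pure submodules.*

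*Proof.* Use Noetherian induction on the support. We may assume $M=\underline M\neq0$. Choose a minimal prime $Q$ of its support, and group the $F$-pure submodules $N$ according to $N_Q$. By (i) there are finitely many groups.

Fix one group, with sum $L$ and intersection $T$. Then $L$ is $F$-pure and $T$ is compatible. If $L_Q\ne0$, condition (ii) for $L$ gives $c\notin Q$ with $cL\subseteq T$. So in all cases $(L/T)_Q=0$, and $L/T$ has smaller support than $M$. The map $N\mapsto N/T$ embeds the group in the set of $F$-pure submodules of $L/T$, which is finite by induction. ∎

We now prove finiteness of the set of $F$-pure submodules in four steps.

### Step 1. One map $u:M\to FM$

We verify (i) and (ii) for $F$-pure $M$.

The kernels of the iterates $u^n:M\to F^nM$ stabilize at some $M_0=\ker u^n$. Flatness gives $M_0=u^{-1}(FM_0)$, so $u$ is injective on $M/M_0$. Moreover $C^n(N+M_0)=C^nN$ for every $N$, also after localization. Thus an $F$-pure submodule is determined by its image modulo $M_0$, and a compatible submodule that surjects onto $M/M_0$ is all of $M$. We may therefore assume that $u$ is injective.

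We may also invert finitely many elements outside $Q$. Using (2) and excellence, arrange that:

* $QM=0$, and $S=R/Q$ is regular;
* $M=S^r$;
* $Q$ is generated by a regular sequence $y_1,\dots,y_h$.

Put $g=(y_1\cdots y_h)^{p-1}$. Multiplication by $g$ identifies $S$ with the annihilator of $Q$ in $R/Q^{[p]}$. Its cokernel is filtered by copies of $S$, and $F_*S$ is flat over $S$. Hence $g$ induces a natural injection $F_SL\to F_RL$ for every $S$-module $L$.

The image of $u$ is killed by $Q$. So $u=gV$ for an injective map $V:M\to F_SM=S^r$. A submodule $N$ is compatible exactly when $VN\subseteq F_SN$. After inverting a lift of $\det V$, we may assume that $V$ is invertible.

*Condition (ii).* For compatible $N$, the map $V$ induces a surjection $M/N\to F_S(M/N)$. Suppose $N_Q=M_Q$ but $N\ne M$. Localize at a minimal prime $P$ of the support of $M/N$. Then $M/N$ has finite nonzero length, and $F_S$ multiplies this length by $p^{\dim S_P}>1$. This contradicts surjectivity. So (ii) holds, with $c$ the product of the elements inverted.

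*Condition (i).* Extend scalars from $k(Q)$ to an algebraic closure $\overline K$. Lang's theorem says that $Z\mapsto(Z^{[p]})^{-1}Z$ is surjective on $\mathrm{GL}_r(\overline K)$. Write $V=(Z^{[p]})^{-1}Z$. A compatible subspace $N$ satisfies $ZN\subseteq(ZN)^{[p]}$, with equality by dimension. The reduced echelon basis of $ZN$ therefore has entries in $\mathbb F_p$. There are finitely many such subspaces.

Lemma 4.1 completes this step.

### Step 2. Finitely many maps $u_1,\dots,u_s:M\to FM$

The ring $R'=R[t_1,\dots,t_s]$ is excellent and regular. Give $M\otimes R'$ the single map
$$u=t_1u_1+\dots+t_su_s,$$
with associated operator $C'$. By Lemma 3.1(c), $C'(N\otimes R')=(CN)\otimes R'$. So $N\mapsto N\otimes R'$ embeds the $F$-pure submodules of $M$ in those of $M\otimes R'$. Apply Step 1.

### Step 3. Finitely many maps of arbitrary degrees

Choose $m\geq1$ with $e_\lambda\le m$ for all $\lambda$. Put
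$$\widetilde M=\bigoplus_{j=0}^{m-1}F^jM,\qquad\text{so that}\qquad F\widetilde M=\bigoplus_{j=1}^{m}F^jM .$$
Give $\widetilde M$ the following maps to $F\widetilde M$, each zero on the remaining summands:

* for each $\lambda$, the map $u_\lambda$ from $M$ to the summand $F^{e_\lambda}M$;
* for $1\le j<m$, the identity from $F^jM$ to the summand $F^jM$.

For an $F$-pure $N\subseteq M$, set
$$N_j=\sum_{e_\lambda>j}I_{e_\lambda-j}(u_\lambda N)\subseteq F^jM\qquad(0\le j\le m).$$
Then $N_0=CN=N$, $N_m=0$, and
$$I_1\Big(N_j+\sum_{e_\lambda=j}u_\lambda N_0\Big)=N_{j-1}\qquad(1\le j\le m).$$
These equations say that $\bigoplus_{j<m}N_j$ is $F$-pure in $\widetilde M$. It determines $N$, so Step 2 applies.

### Step 4. Arbitrary families

We again verify (i) and (ii) for $F$-pure $M$. Since $M$ is Noetherian, the operator $C_0$ of some finite subfamily satisfies $C_0M=M$. For compatible $N$, let $N^0\subseteq N$ be the stable value of $C_0^nN$. By Step 3, only finitely many modules $N^0$ occur.

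If $N_Q=M_Q$, then $(N^0)_Q=M_Q$. Choose $c\notin Q$ annihilating all of the finitely many modules $M/N^0$ that vanish at $Q$. This proves (ii).

For (i), localize at $Q$, so that $M$ has finite length. Let $N\ne N'$ be maximal among the proper $F$-pure submodules. Then $N+N'=M$, so $N^0+N'^0=M$. Since $N^0\ne M$, we get $N^0\ne N'^0$. Thus there are finitely many maximal proper $F$-pure submodules, and induction on length gives (i).

By Lemma 4.1, every system has finitely many $F$-pure submodules.

### Special primes

The nilpotence assertion of Theorem 1 is Lemma 3.2. For the last assertion, let $M$ be $F$-pure and $W$ compatible. If $W_P=M_P$, then $\underline W_P=M_P$. So $M/W$ and $M/\underline W$ have the same support, and by (2) the same annihilator. Only finitely many $\underline W$ occur. ∎

**Remark 4.2 (finding the special primes).** Let $M\ne0$ be $F$-pure, and take $Q$ and $c$ as in (ii). Put $(cM)^\star=\sum_{n\ge0}C^n(cM)$. The sets of special primes satisfy
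$$\operatorname{Sp}(M)=\{Q\}\sqcup\operatorname{Sp}\big(M/(cM)^\star\big).$$
Indeed, $Q$ is the annihilator of the image of $M$ in $M_Q$, so it is special. If $\operatorname{ann}(M/W)$ is a prime other than $Q$, then $W_Q=M_Q$ by minimality of $Q$. Hence $W\supseteq(cM)^\star$.

For a single matrix, Step 1 constructs $c$ explicitly. This recursion finds one new special prime in each pass, and needs no induction on $\alpha$.

## 5. Proof of Corollary 4

**(a)** Choose a root $u:M\hookrightarrow FM$. Over any regular ring, the $F$-submodules correspond bijectively, preserving inclusions, to the submodules $N\subseteq M$ with $N=u^{-1}(FN)$ [Ly, Corollary 2.6].

Such an $N$ satisfies $N=(u^n)^{-1}(F^nN)$ for all $n$. For large $n$, Lemma 3.2 gives $u^nN\subseteq F^n\underline N$. Hence $N=(u^n)^{-1}(F^n\underline N)$ for all large $n$. So $N$ is determined by $\underline N$, and Theorem 1 applies.

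**(b)** An $F$-finite Noetherian ring is a quotient of an $F$-finite regular ring $R$ [Ga, Remark 13.6], and $R$ is excellent by a theorem of Kunz. Regard $M$ as an $R$-module. Finiteness can be checked on a finite open cover. So we may assume that the invertible $F_*R$-module $\operatorname{Hom}_R(F_*R,R)$ is free.

There are then natural isomorphisms $\operatorname{Hom}_R(F^e_*R,L)\cong F^eL$ for all $e$. By adjunction, each $p^{-e}$-linear map $\phi:M\to M$ gives a linear map $u_\phi:M\to F^eM$. Naturality shows that $\phi(N)\subseteq L$ exactly when $u_\phi N\subseteq F^eL$. Thus $\phi(N)=I_e(u_\phi N)$.

Let $\phi$ range over the homogeneous elements of $\mathcal C_+$. Then $CN=\mathcal C_+N$, and Theorem 1 gives finiteness.

The test module is by definition the smallest $\mathcal C$-submodule that agrees with $\underline M$ at the generic points of $\operatorname{Supp}\underline M$. The submodules with this property are closed under finite intersections and under $N\mapsto\underline N$. So the intersection of the finitely many $F$-pure ones is the smallest.

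**(c)** Sharp proved that a reduced quotient of an excellent, regular, Frobenius intersection flat ring has a big test element [Sh2, Corollary 10.4]. Apply Theorem 3. ∎

## 6. Proof of Theorem 2

Let $P_1,\dots,P_m$ be the special primes in the sum under consideration; we may assume $m\ge1$. Write $P_i=\operatorname{ann}(\underline M/W_i)$ and put $W=\bigcap W_i$. Then $N=\underline M/W$ is $F$-pure, with annihilator $I=\bigcap P_i$.

**(a)** We adapt the argument of [HW]. The case $d=0$ is clear, so let $d\geq1$. The base change $R\to R[t]_{\mathfrak mR[t]}$ preserves multiplicities, and commutes with $C$ by Lemma 3.1. So we may assume that the residue field is infinite.

Choose $J=(y_1,\dots,y_d)$, generated by part of a regular system of parameters, whose image is a reduction of $\mathfrak m/I$. There is $r$ with $\mathfrak m^{j+r}\subseteq J^j+I$ for all $j$. For $q=p^e\ge r$,
$$(\mathfrak m^{d+1})^{[q]}\subseteq J^{dq}+I\subseteq J^{[q]}+I .$$
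Apply (1) with words of a large length $l$. Since $IN=0$, we get
$$\mathfrak m^{d+1}N=\mathfrak m^{d+1}C^lN\subseteq J\,C^lN=JN .$$
Therefore
$$\sum_ie(R/P_i)\le e(J;N)\le\ell(N/JN)\le s\,\ell\big(R/(J+\mathfrak m^{d+1})\big)=s\binom nd .$$

**(b)** We use Anderson's degree contraction, as in [Bl]. Choose general linear coordinates, so that each $R/P_i$ is finite of degree $\deg P_i$ over $k[x_{h+1},\dots,x_n]$. Put $K=k(x_{h+1},\dots,x_n)$ and localize to $K[x_1,\dots,x_h]$. Then
$$\sum_i\deg P_i\le\dim_KN_K<\infty .$$
Let $V_j$ be the space of vectors in $\underline M_K$ of degree at most $j$ in $x_1,\dots,x_h$. Choose $D$ with $\underline M_K=W_K+V_D$.

For a word $w$, put $q=p^{e_w}$. The entries of $u_w$ have degree at most $\delta(q-1)$. Let $\Phi$ be the $q^{-1}$-linear map that sends $x^{qa}(x_1\cdots x_n)^{q-1}$ to $x^a$ and all other monomials to zero. Apply it coordinatewise, and put $\phi_w=\Phi\circ u_w$. As in §5(b), $\phi_w(L)=I_{e_w}(u_wL)$ for every submodule $L$, also after localization. For degrees in $x_1,\dots,x_h$,
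$$\deg\phi_w(v)\le\frac{\deg v+(\delta-h)(q-1)}q .$$
Degrees are integers, so $\phi_w(V_D)\subseteq V_{\delta-h}$ for all words of a large length $l$. Hence
$$\underline M_K=\sum_{|w|=l}\phi_w(W_K+V_D)\subseteq W_K+V_{\delta-h}.$$
This gives $\dim_KN_K\le\dim_KV_{\delta-h}\le\alpha\binom\delta h$.

**Sharpness.** Take $k$ algebraically closed and $u=\operatorname{diag}(f_1^{p-1},\dots,f_\alpha^{p-1})$. For (a), let each $f_j\in k[[x_1,\dots,x_n]]$ be a product of $n$ general linear forms. For (b), let each $f_j$ be a product of $\delta$ general affine linear forms.

At every maximal ideal $\mathfrak n$, each $f_j$ is a unit times a product of distinct members of a regular system of parameters. So $f_j^{p-1}\notin\mathfrak n^{[p]}$, and $R^\alpha$ is $F$-pure. A prime $P$ generated by factors of one $f_j$ satisfies $f_j^{p-1}P\subseteq P^{[p]}$, so it is special. In the stated ranges these primes are distinct, and their numbers are $\alpha\binom nd$ and $\alpha\binom\delta h$. ∎

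## 7. Proof of Theorem 5

The construction is in the style of Nagata's and Hochster's examples with infinitely many maximal ideals.

Let $k=\overline{\mathbb F}_p$ and $g(x,y)=xy+x^3+y^3$. This polynomial is irreducible, being a sum of coprime forms of consecutive degrees. Put
$$A_n=k[t,x_1,y_1,\dots,x_n,y_n]/\big(t-g(x_i,y_i):1\le i\le n\big),\qquad A=\bigcup_nA_n .$$
The transition maps are faithfully flat, because $k[g]\to k[x,y]$ is.

The ideals $tA$ and $\mathfrak p_i=(x_i,y_i)A\supseteq tA$ are prime, since their quotients are tensor products of domains over $k$. For $i>n$ we have $\mathfrak p_i\cap A_n=tA_n$. So an element outside $tA$ lies in only finitely many $\mathfrak p_i$.

Let $R$ be the localization of $A$ at the complement of $\bigcup_i\mathfrak p_i$, and put $\mathfrak m_i=\mathfrak p_iR$.

*The maximal ideals of $R$ are the $\mathfrak m_i$.* The $\mathfrak p_i$ are pairwise incomparable. So it suffices to show that an ideal $J\subseteq\bigcup\mathfrak p_i$ lies in one of them. This is clear if $J\subseteq tA$. Otherwise choose $a\in J\setminus tA$, say $a\in A_m$. For $n\ge m$, prime avoidance puts $J\cap A_n$ inside some $\mathfrak p_{i(n)}$, and necessarily $i(n)\le m$. Some index $i$ occurs infinitely often, and then $J\subseteq\mathfrak p_i$.

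*Each $R_{\mathfrak m_i}$ is regular, with parameters $x_i,y_i$.* It is the colimit of the local rings $(A_n)_{(x_i,y_i)}$ for $n\ge i$. The transition maps are flat, and each maximal ideal generates the next. Such a colimit is Noetherian (EGA $0_{\rm III}$, 10.3.1.3). It is flat over $k[x_i,y_i]_{(x_i,y_i)}$ and has maximal ideal $(x_i,y_i)$. So it is regular of dimension two.

*$R$ is Noetherian.* By Cohen's theorem it suffices to show that every prime $P$ is finitely generated. If $P\subsetneq tR$, then $P_{\mathfrak m_i}=0$ for all $i$, because $tR_{\mathfrak m_i}$ has height one. So $P=0$. If $P\not\subseteq tR$, then $P$ contains an element lying in only finitely many $\mathfrak m_i$. That element, together with local generators of $P$ at those maximal ideals, generates $P$.

Now give $R$ the map $u=t^{p-1}$. For every $i$,
$$u\equiv(x_iy_i)^{p-1}\pmod{\mathfrak m_i^{[p]}},\qquad\text{so}\qquad(\mathfrak m_i^{[p]}:u)=\mathfrak m_i .$$
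Thus each $\mathfrak m_i$ is compatible, and $u$ is injective on $R/\mathfrak m_i$. Every nonzero quotient of the system $R$ surjects onto some $R/\mathfrak m_i$, so it is not nilpotent. Hence $R$ is $F$-pure, and every $\mathfrak m_i$ is special.

Finally, $(R,u)$ is a root of $R_t$. The ideals $J_n=\mathfrak m_1\cap\dots\cap\mathfrak m_n$ strictly decrease and satisfy $J_n=u^{-1}(FJ_n)$. By the correspondence recalled in §5(a), they give an infinite strictly descending chain of $F$-submodules of $R_t$. ∎

## References

[BB] M. Blickle, G. Böckle, *Cartier modules: finiteness results*, J. reine angew. Math. 661 (2011).

[Bl] M. Blickle, *Test ideals via algebras of $p^{-e}$-linear maps*, J. Algebraic Geom. 22 (2013).

[DEST] R. Datta, N. Epstein, K. Schwede, K. Tucker, *Variants on Frobenius intersection flatness and applications to Tate algebras*, arXiv:2504.06444.

[DET] R. Datta, N. Epstein, K. Tucker, *Mittag-Leffler modules and Frobenius*, arXiv preprint (2023).

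[EH] F. Enescu, M. Hochster, *The Frobenius structure of local cohomology*, Algebra Number Theory 2 (2008).

[Ep] N. Epstein, *Test elements, excellent rings, and content functions*, arXiv:2103.06452.

[Ga] O. Gabber, *Notes on some t-structures*, in Geometric Aspects of Dwork Theory, de Gruyter (2004).

[Ho] M. Hochster, *Some finiteness properties of Lyubeznik's $F$-modules*, Contemp. Math. 448 (2007).

[HW] C. Huneke, K.-i. Watanabe, *Upper bound of multiplicity of $F$-rational rings and $F$-pure rings*, Proc. Amer. Math. Soc. 143 (2015).

[KZ] M. Katzman, W. Zhang, *Annihilators of Artinian modules compatible with a Frobenius map*, J. Symbolic Comput. 60 (2014); arXiv:1301.1468.

[Ly] G. Lyubeznik, *$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$*, J. reine angew. Math. 491 (1997).

[Sh1] R. Y. Sharp, *Graded annihilators of modules over the Frobenius skew polynomial ring, and tight closure*, Trans. Amer. Math. Soc. 359 (2007).

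[Sh2] R. Y. Sharp, *Big tight closure test elements for some non-reduced excellent rings*, J. Algebra 349 (2012).

[ST] K. Schwede, K. Tucker, *On the number of compatibly Frobenius split subvarieties, prime $F$-ideals, and log canonical centers*, Ann. Inst. Fourier 60 (2010).

[Ye] M. Yesil, *A generalization of the Katzman–Zhang algorithm*, arXiv:1812.01900.
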